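\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}

\begin{document}
\title{Weak diameter choosability and layered treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crouch and Liu conjectured that graphs of bounded layered treewidth can be colored from arbitrary lists of size three so that all monochromatic components have bounded weak diameter. We disprove this conjecture, and show that no other constant can take the place of three: For graphs of layered treewidth at most $w$, the smallest sufficient list size is $w+1$ or $w+2$. If the layers are required to be independent sets, it is exactly $w+1$.
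\end{abstract}

All graphs are finite and simple, and a coloring may give the same color to adjacent vertices. A set $C$ of vertices of a graph $G$ is \emph{connected} if it is non-empty and $G[C]$ is connected. Its \emph{weak diameter} (in $G$) is the smallest $\ell$ such that any two vertices of $C$ are joined by a path of length at most $\ell$ in $G$; the path may leave $C$. A \emph{monochromatic component} of a coloring is a maximal connected set of vertices of one color, and the coloring has weak diameter at most $\ell$ if all its monochromatic components do.

Small weak diameter can often be achieved with three colors by cutting the graph into strips of bounded treewidth. The graphs for which this is possible include those of bounded layered treewidth~\cite{dmw}, defined as follows. A \emph{layering} of $G$ is a partition $V_0,V_1,\ldots$ of $V(G)$ into possibly empty \emph{layers} such that the ends of each edge lie in the same layer or in consecutive layers. The graph $G$ has \emph{layered treewidth} at most $w$ if it has a layering and a tree decomposition such that every bag contains at most $w$ vertices of each layer. We write $\LL_w$ for the class of all such graphs. Graphs drawn on a fixed surface have bounded layered treewidth~\cite{dmw}, even if each edge is allowed a bounded number of crossings~\cite{dew}. Bonamy et al.~\cite{bonamy} proved that $\LL_w$ has asymptotic dimension at most two, which includes the following statement.

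\begin{theorem}[Bonamy et al.~\cite{bonamy}]\label{thm-three}
For every $w$ there exists $\ell$ such that every graph in $\LL_w$ has a coloring by three colors with weak diameter at most $\ell$.
\end{theorem}

We are concerned with the list version of this theorem. Given a list $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} gives each vertex a color from its own list. Following Dvo\v{r}\'ak and Norin~\cite{dn}, the \emph{weak diameter choosability} of a class $\GG$ is the smallest $k$ for which there exists $\ell$ with the following property: Whenever $G\in\GG$ and $L$ assigns lists of size $k$ to its vertices, $G$ has an $L$-coloring with weak diameter at most $\ell$. They showed that this parameter is at most three for the graphs drawn on a fixed surface, and Crouch and Liu extended the bound to all proper minor-closed classes.

\begin{theorem}[Crouch and Liu~\cite{cl}]\label{thm-cl}
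For every graph $H$, the class of $H$-minor-free graphs has weak diameter choosability at most three. Every class of bounded treewidth has weak diameter choosability at most two.
\end{theorem}

The proof of Theorem~\ref{thm-three} forbids one of the three colors in each layer, a step that has no obvious meaning when the lists are unrelated. Crouch and Liu conjectured that the conclusion nevertheless survives.

\begin{conjecture}[{Crouch and Liu~\cite[Section 6]{cl}}]\label{conj-cl}
For every $w$, the class $\LL_w$ has weak diameter choosability at most three.
\end{conjecture}

We show that Conjecture~\ref{conj-cl} is false, and we determine the correct value up to an additive error of one. Let $\II_w$ consist of the graphs in $\LL_w$ for which the layering in the definition can be chosen so that every layer is an independent set. These graphs are bipartite, and so without lists they can be colored properly by two colors.

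\begin{theorem}\label{thm-main}
For every positive integer $w$,
\begin{description}
\item[(i)] the weak diameter choosability of $\LL_w$ is $w+1$ or $w+2$, and
\item[(ii)] the weak diameter choosability of $\II_w$ is exactly $w+1$.
\end{description}
\end{theorem}

For comparison, proper list coloring of the graphs in $\LL_w$ requires lists of size exactly $3w$, since these graphs are $(3w-1)$-degenerate and $K_{3w-1,n}\in\LL_w$ for every $n$. Thus allowing bounded weak diameter saves a factor of about three, but does not remove the dependence on $w$.

Crouch and Liu~\cite{cl} already showed that bipartite graphs have unbounded weak diameter choosability. The point of Theorem~\ref{thm-main} is that this phenomenon occurs among the graphs covered by Theorem~\ref{thm-three}. Our examples have unbounded maximum degree, and so they say nothing about the weaker form of Conjecture~\ref{conj-cl}, also posed in~\cite{cl}, in which the maximum degree is bounded.

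By Theorem~\ref{thm-main}, the conclusion of Conjecture~\ref{conj-cl} fails for every $w\ge 3$. For $w=1$ it holds even with lists of size two, since $\LL_1=\II_1$. We were not able to close the gap in part (i) for larger $w$; in particular, we do not know whether lists of size three suffice for $\LL_2$.

\begin{question}
For $w\ge 2$, is the weak diameter choosability of $\LL_w$ equal to $w+1$?
\end{question}

One can also try to repair the conjecture by strengthening its assumption. A graph has \emph{row treewidth} at most $w$ if it is a subgraph of the strong product of a path and a graph of treewidth at most $w$. Bounded row treewidth implies bounded layered treewidth, but not conversely~\cite{bose}.

\begin{question}
Does every class of bounded row treewidth have weak diameter choosability at most three?
\end{question}

We construct the graphs that give the lower bounds in Section~\ref{sec-cex}. In Section~\ref{sec-main}, we derive the upper bounds from a statement about graphs of bounded treewidth, which is proved in Section~\ref{sec-tw}.

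\section{Counterexamples for lists of size $w$}\label{sec-cex}

The construction is best understood as a strategy against an opponent who has to color each vertex as soon as it is presented. Suppose that we can force a monochromatic path from the layer $V_0$ to the layer $V_h$. We do so $w$ times, using new colors each time and remembering only the last vertex of each path. We then present a common neighbor of these $w$ vertices whose list consists of their $w$ colors, and one of the paths is extended to $V_{h+1}$. Many vertices have to be remembered at once during this recursion, but those from different levels of the recursion lie in different layers.

To obtain a single graph, we prepare a separate continuation for each possible answer of the opponent. This way of turning on-line strategies into graphs is well known, see Krawczyk and Walczak~\cite{kw}, and the choice of the lists is the one from the classical proof that $K_{w,w^w}$ is not $w$-choosable~\cite{ert}.

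\begin{lemma}\label{lemma-cex}
For all integers $w\ge 1$ and $h\ge 0$, there exist a graph $G_h$, a layering $V_0,\ldots,V_h$ of $G_h$ into independent sets, and an assignment $L$ of lists of size $w$ to the vertices of $G_h$ such that
\begin{description}
\item[(A)] $G_h$ has a tree decomposition in which every bag contains at most $w$ vertices of each layer and at most one vertex of $V_h$, and
\item[(B)] in every $L$-coloring of $G_h$, there is a monochromatic path $v_0v_1\ldots v_h$ with $v_i\in V_i$ for each $i$.
\end{description}
\end{lemma}
\begin{proof}
We fix $w$ and use induction on $h$. The graph $G_0$ is a single vertex with an arbitrary list of size $w$. Suppose that $G_h$ has been constructed, and let $X$ be its last layer.

For each sequence $\sigma$ of elements of $X$ of length at most $w-1$, including the empty one, take a separate copy $G^\sigma$ of $G_h$ together with its lists. Rename the colors so that no color appears in two different copies. For $x\in X$, let $x^\sigma$ be the vertex of $G^\sigma$ corresponding to $x$, and let $\sigma x$ be the sequence obtained by appending $x$ to $\sigma$. For a sequence $\sigma=x_1\ldots x_j$ with $0\le j\le w$, let
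$$u_i(\sigma)=x_i^{x_1\ldots x_{i-1}}\quad\text{for $1\le i\le j$},\qquad\text{and}\qquad U(\sigma)=\{u_1(\sigma),\ldots,u_j(\sigma)\}.$$
Thus $U(\sigma x)=U(\sigma)\cup\{x^\sigma\}$, and the vertices of $U(\sigma)$ lie in distinct copies.

The graph $G_{h+1}$ is obtained from the disjoint union of the copies as follows. For each $\tau\in X^w$ and each $\alpha=(\alpha_1,\ldots,\alpha_w)\in L(u_1(\tau))\times\cdots\times L(u_w(\tau))$, add a vertex $z_{\tau,\alpha}$ with neighborhood $U(\tau)$ and with the list $\{\alpha_1,\ldots,\alpha_w\}$. This list has size $w$, since its colors come from distinct copies. For $i\le h$, the layer $V_i$ of $G_{h+1}$ is the union of the $i$-th layers of the copies, and the added vertices form $V_{h+1}$. This is a layering into independent sets.

To verify (A), let $T^\sigma$ be the tree of the decomposition of $G^\sigma$ given by the induction hypothesis, and add $U(\sigma)$ to all its bags. For each $x\in X$, fix a node $t(\sigma,x)$ of $T^\sigma$ whose bag contains $x^\sigma$; this bag now contains all of $U(\sigma x)$.
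\begin{itemize}
\item If $\sigma x$ has length at most $w-1$, join $t(\sigma,x)$ to an arbitrary node of $T^{\sigma x}$.
\item If $\sigma x$ has length $w$, then for each vertex $z_{\sigma x,\alpha}$, attach to $t(\sigma,x)$ a new leaf with the bag $U(\sigma x)\cup\{z_{\sigma x,\alpha}\}$.
\end{itemize}
We obtain a tree, and each edge of $G_{h+1}$ is contained in a bag. Outside of $T^\sigma$, the vertex $x^\sigma$ appears exactly in the bags of the subtrees attached to $t(\sigma,x)$ on behalf of $\sigma x$. The vertices of $G^\sigma$ not in $V_h$ appear only in $T^\sigma$, and each vertex of $V_{h+1}$ appears in just one bag. Hence, we have a tree decomposition of $G_{h+1}$. A bag of $T^\sigma$ contains at most $w$ vertices of each of $V_0,\ldots,V_{h-1}$, at most $|U(\sigma)|+1\le w$ vertices of $V_h$, and none of $V_{h+1}$. The bag of a new leaf consists of $w$ vertices of $V_h$ and one of $V_{h+1}$. Therefore, (A) holds.

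To verify (B), consider an $L$-coloring $\varphi$ of $G_{h+1}$. For $i=1,\ldots,w$ in turn, apply the induction hypothesis to $G^{x_1\ldots x_{i-1}}$ to obtain a monochromatic path $P_i$, and let $x_i\in X$ correspond to its last vertex. With $\tau=x_1\ldots x_w$, the path $P_i$ ends in $u_i(\tau)$. Let $\alpha_i=\varphi(u_i(\tau))$. The vertex $z_{\tau,\alpha}$ has color $\alpha_i$ for some $i$, and appending it to $P_i$ gives the required path.
\end{proof}

\section{The proof of Theorem~\ref{thm-main}}\label{sec-main}

For the upper bounds, we group the layers into strips and color the vertices greedily in the order suggested by the tree decomposition. Each vertex needs to avoid at most $w$ colors to ensure that no monochromatic edge joins two strips. The strips have bounded treewidth, but we cannot finish by applying Theorem~\ref{thm-cl} to them, since the colors that remain available to a vertex are only known once the earlier vertices of the neighboring strip have been colored. We need a way of coloring a strip that can itself be carried out greedily.

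An \emph{ordered graph} is a graph $G$ with a linear ordering $<$ of its vertices. For $K\subseteq V(G)$, let $N_G(K)$ be the set of vertices outside of $K$ with a neighbor in $K$; we omit the subscript when the graph is $G$. A \emph{branch} is a connected set $K$ such that every vertex of $N(K)$ precedes every vertex of $K$. The \emph{width} of $G$ is the maximum of $|N(K)|$ over all branches $K$.

Tree decompositions give orderings of small width. Root the tree of a decomposition of $G$, and for $v\in V(G)$, let $t_v$ be the node closest to the root whose bag contains $v$. An ordering is \emph{compatible} with the decomposition if $u<v$ implies that the depth of $t_u$ is at most the depth of $t_v$.

\begin{observation}\label{obs-order}
Consider an ordering compatible with a rooted tree decomposition of a graph $G$. If $K$ is a connected set with the first vertex $v$ and a vertex $u<v$ has a neighbor in $K$, then $u$ belongs to the bag of $t_v$.
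\end{observation}
\begin{proof}
The nodes whose bags intersect $K$ form a subtree, and $t_v$ is its node of minimum depth. Some node $t$ of this subtree has $u$ in its bag. Both $t_u$ and $t_v$ lie on the path from $t$ to the root, and $t_u$ is not deeper than $t_v$. Hence, $t_v$ lies on the path from $t$ to $t_u$, all of whose bags contain $u$.
\end{proof}

A \emph{pointer function} on an ordered graph $G$ is a partial function $\pi$ from $V(G)$ to $V(G)$ such that $\pi(v)<v$ whenever $\pi(v)$ is defined. A \emph{trap} is a pair $(c,g)$ of vertices such that $\pi(c)=g$ and $\pi(x)=g$ for every neighbor $x$ of $c$. A set of vertices \emph{contains} this trap if it contains both $c$ and $g$. The following lemma is proved in Section~\ref{sec-tw}.

\begin{lemma}\label{lemma-trap}
For every integer $m\ge 0$, there exists an integer $\ell_m$ such that every ordered graph $G$ of width at most $m$ has a pointer function for which each connected set of weak diameter greater than $\ell_m$ contains a trap.
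\end{lemma}

In particular, any coloring in which each vertex $v$ avoids the color of $\pi(v)$ has weak diameter at most $\ell_m$. Note that $\pi$ does not depend on the lists.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The graph $G_h$ from Lemma~\ref{lemma-cex} belongs to $\II_w$, and the ends of the path in (B) are at distance $h$ in $G_h$, since they lie in $V_0$ and $V_h$. As $h$ is arbitrary, both $\II_w$ and $\LL_w$ have weak diameter choosability at least $w+1$.

For the upper bounds, consider a graph $G$ with a layering $V_0,V_1,\ldots$ and a rooted tree decomposition whose bags contain at most $w$ vertices of each layer. In case (i), the lists have size $w+2$. In case (ii), they have size $w+1$ and the layers are independent sets. Fix a compatible ordering. By Observation~\ref{obs-order} applied with $K=\{v\}$, each vertex $v$ has at most $w$ earlier neighbors in each layer.

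For $j\ge 0$, the \emph{strip} $W_j$ is the ordered graph $G[V_{3j}\cup V_{3j+1}\cup V_{3j+2}]$, and $V_{3j+1}$ is its \emph{middle layer}. If $K$ is a branch of $W_j$ with the first vertex $v$, then $N_{W_j}(K)\cup\{v\}$ is contained in one bag by Observation~\ref{obs-order}. Hence, $W_j$ has width at most $3w-1$. Apply Lemma~\ref{lemma-trap} to each strip, and let $\pi$ be the union of the resulting pointer functions.

We color the vertices in increasing order, choosing for each vertex $v$ a color from its list that differs from
\begin{itemize}
\item the colors of the earlier neighbors of $v$ outside of its strip, and
\item the color of $\pi(v)$, if $\pi(v)$ is defined; in case (ii), this is required only when $v$ lies in a middle layer.
\end{itemize}
The neighbors of $v$ outside of its strip lie in a single layer, and there are none if $v$ is in a middle layer. Thus at most $w+1$ colors are forbidden in case (i) and at most $w$ in case (ii), and the choice is always possible.

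Let $C$ be a monochromatic component of the resulting coloring. No edge between different strips is monochromatic, and so $C\subseteq V(W_j)$ for some $j$. Suppose that $C$ contains a trap $(c,g)$ of $W_j$. In case (i), this is impossible, since $c$ and $g=\pi(c)$ have different colors. In case (ii), $c$ has a neighbor $c'\in C$, since $g\neq c$ and $C$ is connected. The layers are independent, and thus one of $c$ and $c'$ lies in the middle layer. As $\pi(c)=\pi(c')=g$, this vertex has a color different from that of $g$, again a contradiction. Therefore, $C$ has weak diameter at most $\ell_{3w-1}$ in $W_j$, and hence also in $G$.
\end{proof}

\section{Ordered graphs of bounded width}\label{sec-tw}

It remains to prove Lemma~\ref{lemma-trap}. We decrease the width by removing a bounded neighborhood of a separator, and we start afresh in the parts of the graph that this neighborhood does not reach. This scheme comes from the arguments for bounded treewidth in~\cite{bonamy} and~\cite{cl}; our addition is that all the constraints it places on a coloring can be expressed by one pointer per vertex. We begin with two simple facts.

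\begin{observation}\label{obs-balls}
If each vertex of a connected set $C$ is at distance at most $r$ from a set $S$, then $C$ has weak diameter at most $|S|(2r+1)$.
\end{observation}
\begin{proof}
Assign to each vertex of $C$ a vertex of $S$ at distance at most $r$. The vertices assigned to the ends of an edge are at distance at most $2r+1$. Since $C$ is connected, any two assigned vertices are at distance at most $(|S|-1)(2r+1)$, and the bound follows.
\end{proof}

\begin{observation}\label{obs-laminar}
If branches $K_1$ and $K_2$ intersect and $\min K_1\le\min K_2$, then $K_2\subseteq K_1$. If they are disjoint, then there is no edge between them.
\end{observation}
\begin{proof}
In the first case, the connected set $K_2$ intersects $K_1$ and avoids $N(K_1)$. In the second case, each end of such an edge would precede the other one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-trap}]
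We use induction on $m$. For a vertex $v$, let $K_v$ be the vertex set of the component containing $v$ in the subgraph induced by $\{u:u\ge v\}$. This is a branch with the first vertex $v$, and $N(K_v)$ contains all earlier neighbors of $v$. In particular, a graph of width $0$ has no edges, and we can take $\ell_0=0$. For $m\ge 1$, let
\begin{align*}
r&=3m+1, & a&=(m+1)(2r+1),\\
b&=a(\ell_{m-1}+2), & \ell_m&=(m+1)(2r+2b+5).
\end{align*}
Unless another graph is specified, distances are measured in $G$.

For a branch $K$, let $S(K)=N(K)\cup\{\min K\}$, so that $|S(K)|\le m+1$. Let $d_K(x)$ denote the distance of a vertex $x$ from $S(K)$, and let
$$Z(K)=\{x\in K:d_K(x)\le r\}.$$
The \emph{children} of $K$ are the inclusionwise-maximal branches $K'\subseteq K$ such that $K'\cup N(K')$ is disjoint from $Z(K)\cup N(K)$. They are proper subsets of $K$, since $\min K\in Z(K)$. Let $R(K)$ consist of the vertices of $K$ that belong neither to $Z(K)$ nor to any child. By Observation~\ref{obs-laminar}, the children are pairwise disjoint and non-adjacent, and consequently $N(K')\subseteq R(K)$ for every child $K'$.

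Let $H_K$ be the ordered graph obtained from $G[R(K)]$ by joining, for each child $K'$, every two distinct vertices of $N(K')$ whose distance in $G$ is at most $a$.

We claim that $H_K$ has width at most $m-1$. Let $J$ be a branch of $H_K$ and let $v=\min J$. The ends of each added edge are joined by a path in $G$ whose internal vertices lie in a child, and thus come after both ends in the ordering. It follows that $J\subseteq K_v$ and $N_{H_K}(J)\subseteq N(K_v)\cap R(K)$. Hence, it suffices to show that $N(K_v)$ intersects the set $D=Z(K)\cup N(K)$. We have $K_v\subseteq K$ by Observation~\ref{obs-laminar}, and $K_v$ is not contained in a child, since $v\in R(K)$. Therefore, $K_v\cup N(K_v)$ contains a vertex $x\in D$, and we can assume that $x\in K_v$. A shortest path from $x$ to $S(K)$ is contained in $D$. Its last vertex precedes $v$, and so the path leaves $K_v$. Thus it contains a vertex of $N(K_v)$, which proves the claim.

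Let $\pi_K$ be the pointer function on $H_K$ given by the induction hypothesis (empty if $R(K)=\emptyset$). Let $\KK$ be the smallest family that contains the vertex sets of the components of $G$ and the children of each of its members. The sets $Z(K)$ and $R(K)$ for $K\in\KK$ partition $V(G)$. For each $K\in\KK$, enumerate $N(K)$ as $s_1(K),\ldots,s_{|N(K)|}(K)$, and define $\pi$ by the following rules.
\begin{description}
\item[(P1)] If $x\in K$ and $|d_K(x)-3i|\le 1$ for some $i\in\{1,\ldots,|N(K)|\}$, then $\pi(x)=s_i(K)$.
\item[(P2)] If $x\in R(K)$, then $\pi(x)=\pi_K(x)$.
\item[(P3)] If $x$ belongs to a child $K'$ of $K$ and has a neighbor in $N(K')$, then choose one such neighbor $y$ and let $\pi(x)=\pi_K(y)$.
\end{description}
We leave $\pi(x)$ undefined if no rule applies or if the required value of $\pi_K$ is undefined. At most one rule applies to each vertex: (P1) concerns vertices $x\in Z(K)$ with $d_K(x)\ge 2$, and (P3) concerns vertices $x\in Z(K')$ with $d_{K'}(x)\le 1$. In each case $\pi(x)<x$, and so $\pi$ is a pointer function.

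Let $C$ be a connected set that contains no trap of $\pi$. We need to show that $C$ has weak diameter at most $\ell_m$. First, we argue that
\begin{equation}\label{eq-shallow}
\text{if $K\in\KK$ and $C\not\subseteq K$, then $C\cap K\subseteq Z(K)$.}
\end{equation}
Indeed, let $Q$ be a component of $G[C\cap K]$. Since $C$ is connected, some vertex of $Q$ is adjacent to a vertex $s_i(K)\in C$, and the value of $d_K$ at this vertex of $Q$ is at most one. If $Q$ also had a vertex outside of $Z(K)$, then it would contain a vertex $c$ with $d_K(c)=3i$. All neighbors of $c$ would belong to $K$, and by (P1), $(c,s_i(K))$ would be a trap contained in $C$. This proves~\eqref{eq-shallow}.

From now on, let $K$ be a minimal member of $\KK$ containing $C$. By~\eqref{eq-shallow}, for each child $K'$ of $K$, all vertices of $(C\cap K')\cup N(K')$ are at distance at most $r$ from $S(K')$. By Observation~\ref{obs-balls},
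\begin{equation}\label{eq-detour}
\text{each connected subset of $(C\cap K')\cup N(K')$ has weak diameter at most $a$.}
\end{equation}
Let $C'$ be the vertex set of a component of the subgraph induced by the set $\{x\in C:d_K(x)\ge r+2\}$. We claim that $C'$ has weak diameter at most $b$. If $C'$ is disjoint from $R(K)$, then it is contained in one child, and this follows from~\eqref{eq-detour}. Otherwise, let $C''=C'\cap R(K)$. Consider a path in $G[C']$ with at least one internal vertex, whose ends are in $C''$ and whose internal vertices are not. The internal vertices lie in a single child $K'$ and the ends lie in $N(K')$, and so the ends are adjacent in $H_K$ by~\eqref{eq-detour}. Hence, $C''$ is connected in $H_K$. Similarly,~\eqref{eq-detour} shows that every vertex of $C'$ is at distance at most $a$ from $C''$.

Suppose that $C''$ contains a trap $(c,g)$ of $\pi_K$ in $H_K$. Then $\pi(c)=g$ by (P2). Let $x$ be a neighbor of $c$ in $G$. Since $d_K(c)\ge r+2$, we have $x\in K\setminus Z(K)$.
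\begin{itemize}
\item If $x\in R(K)$, then $x$ is adjacent to $c$ in $H_K$, and $\pi(x)=g$ by (P2).
\item If $x$ belongs to a child $K'$, then $c\in N(K')$ and (P3) applies to $x$. The chosen neighbor $y\in N(K')$ is at distance at most $2\le a$ from $c$, and thus it is equal to $c$ or adjacent to $c$ in $H_K$. Hence, $\pi(x)=\pi_K(y)=g$.
\end{itemize}
Therefore, $(c,g)$ is also a trap of $\pi$ in $G$, contrary to the choice of $C$. By the choice of $\pi_K$, we conclude that $C''$ has weak diameter at most $\ell_{m-1}$ in $H_K$, and thus at most $a\ell_{m-1}$ in $G$. It follows that $C'$ has weak diameter at most $a\ell_{m-1}+2a=b$, as claimed.

If $d_K(x)\ge r+2$ for all $x\in C$, then $C=C'$ has weak diameter at most $b\le\ell_m$. Otherwise, each such set $C'$ has a neighbor $x\in C$ with $d_K(x)\le r+1$, and so every vertex of $C$ is at distance at most $r+b+2$ from $S(K)$. By Observation~\ref{obs-balls}, the weak diameter of $C$ is at most $(m+1)(2r+2b+5)=\ell_m$.
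\end{proof}

The recurrence gives $\ell_m\le 2^{O(m\log m)}$, and thus the colorings in Theorem~\ref{thm-main} have weak diameter at most $2^{O(w\log w)}$ for $w\ge 2$.

\end{document}
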